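\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\s}{\mathfrak S}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\uM}{\underline{\mathcal M}}
\newcommand{\Rb}{\overline R}
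\newcommand{\rH}{\mathrm H}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\et}{\textup{\'et}}
\newcommand{\cris}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Breuil--Caruso theory over regular bases and the $F$-pure threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete regular local ring of mixed characteristic with perfect residue field, of any dimension and ramification, and let $c(R)$ be the $F$-pure threshold of the hypersurface $R/p$. For a smooth proper formal scheme over $R$, we prove that torsion crystalline cohomology in degree $i<(p-1)c(R)$ is a Breuil module whose Galois representation is the $i$-th Tate twist of torsion \'etale cohomology. In dimension one this is the range $ei<p-1$ of Li and Liu. If $R/p$ is $F$-pure, it is the whole range $i\le p-2$. For every $R$, the bound is optimal for Kisin modules of each height, and for smooth projective schemes in degree one.
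\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$ and put $W=W(k)$. Let $R$ be a complete regular local ring of characteristic $0$ and dimension $d$ with residue field $k$. A regular system of parameters gives a presentation
\[
R=\s/(E),\qquad \s=W[\![u_1,\dots,u_d]\!],
\]
where $E$ has constant term $p$. The Frobenius lift $\varphi(u_j)=u_j^p$ makes $(\s,(E))$ a prism. Let $S$ be the $p$-completed PD envelope of $\s\to R$, and $G_R$ the absolute Galois group of $\operatorname{Frac}R$. Let $X$ be a smooth proper $p$-adic formal scheme over $R$, with reductions $X_n$ modulo $p^n$. We write $X_{\bar\eta}$ for its rigid analytic fibre at a point $R\to\cO_\C$, where $\C$ is a complete algebraically closed extension of $\mathbb Q_p$. The group $G_R$ acts on the \'etale cohomology of $X_{\bar\eta}$ by monodromy.

For $R=W$, Fontaine--Messing \cite{FM} and Kato \cite{Kato} recovered $\rH^i_\et(X_{\bar\eta},\Z/p^n)$ from crystalline cohomology when $i\le p-2$. Breuil \cite{Br} and Caruso \cite{Ca} allowed semistable reduction, and Caruso allowed small ramification. Using prismatic cohomology, Li and Liu proved the following.

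\begin{theorem}[{\cite[Theorem 1.2]{LL1}}]\label{thm-LL}
Let $R=\cO_K$ be a discrete valuation ring of ramification index $e$. If $ei<p-1$, then $\rH^i_\cris(X_n/S_n)$ is a Breuil module, and the associated Galois representation is $\rH^i_\et(X_{\bar\eta},\Z/p^n)(i)$.
\end{theorem}

The introduction of \cite{LL1} proposes to extend this theory to more general base rings. In higher dimension, torsion comparison theorems were obtained by Faltings \cite{Fa} over smooth $W$-schemes and by Liu--Moon--Patel \cite{LMP} over $W[\![t_1,\dots,t_r]\!]$. We treat every regular $R$. The role of $1/e$ is taken by the \emph{$F$-pure threshold} \cite{TW} of the reduction $\bar E\in k[\![u_1,\dots,u_d]\!]$:
\begin{equation}\label{eq-fpt}
c(R)=\sup\Bigl\{\frac a{p^s}\ :\ \bar E^{a}\notin(u_1^{p^s},\dots,u_d^{p^s})\Bigr\}\in(0,1].
\end{equation}
It depends only on $R$, as two presentations differ by an automorphism of $\s$ and a unit.

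\begin{theorem}\label{thm-main}
Let $X$ be a smooth proper formal scheme over $R$, let $n\ge1$, and assume
\[
0\le i<(p-1)\,c(R).
\]
Put $\Lambda=\rH^i_\et(X_{\bar\eta},\Z/p^n)$ and $\mathfrak M=\rH^i(\RG_\Prism(X/\s)\otimes^{\mathbb L}\Z/p^n)$.
\begin{enumerate}
\item There are non-canonical isomorphisms of modules
\[
\mathfrak M\simeq\Lambda\otimes\s,\qquad \rH^i_\dR(X_n/R_n)\simeq\Lambda\otimes R,\qquad \rH^i_\cris(X_k/W_n)\simeq\Lambda\otimes W.
\]
\item The map $\rH^i_\cris(X_n/S_n,\cI^{[i]})\to\rH^i_\cris(X_n/S_n)$ is injective. With this filtration and its divided Frobenius, $\rH^i_\cris(X_n/S_n)$ is the Breuil module $\uM(\mathfrak M)$.
\item There is a $G_R$-equivariant isomorphism $T_S(\rH^i_\cris(X_n/S_n))\cong\Lambda(i)$.
\end{enumerate}
\end{theorem}

Here $\cI^{[i]}$ is the $i$-th divided power of the crystalline ideal sheaf. The functors $\uM$ and $T_S$ are given by the usual formulas, recalled in \S\ref{sec-crys}.

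\begin{example}\leavevmode
\begin{enumerate}
\item We have $c(\cO_K)=1/e$, which gives Theorem \ref{thm-LL}. We have $c(W[\![t_1,\dots,t_r]\!])=1$, which gives the range of \cite{LMP}.
\item For $E=p-u_1^{e_1}\cdots u_d^{e_d}$ the condition is $i\cdot\max_je_j<p-1$. In contrast, every local homomorphism $R\to\cO_K$ has $e(K)\ge\sum_je_j$. Thus for $E=p-u_1\cdots u_d$ with $d\ge p-1$, restricting to such points and applying Theorem \ref{thm-LL} gives nothing in positive degree, while Theorem \ref{thm-main} covers all $i\le p-2$.
\item By Fedder's criterion \cite{Fe}, $c(R)=1$ whenever $R/p$ is $F$-pure. An example is $E=p-(u_1^d+\dots+u_d^d)$ with $p\equiv1\bmod d$.
\item For $E=p-(u_1^{p+1}+\dots+u_d^{p+1})$ with $d\ge2$ we have $c(R)\le1/p$, although $R/p$ is regular away from its closed point. By Theorem \ref{thm-sharp} below, Theorem \ref{thm-main} fails for this ring in degree one. So the multiplicities of the components of the special fibre do not determine the correct range.
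\end{enumerate}
\end{example}

The theorem also has consequences over a discrete valuation ring. Liu--Moon--Patel ask when torsion \'etale and crystalline cohomology agree for large $e$, and show that they do for $i\le p-2$ if the scheme lifts to $W[\![t]\!]$ \cite[\S1.4]{LMP}.

\begin{corollary}\label{cor-dvr}
Let $\cO_K$ be a complete discrete valuation ring of mixed characteristic with perfect residue field and arbitrary ramification. Let $Y$ be the base change of $X$ along a homomorphism $R\to\cO_K$. Then the conclusion of Theorem \ref{thm-LL} holds for $Y$ in all degrees $i<(p-1)c(R)$.
\end{corollary}

Our second theorem is a converse, valid for each individual base. Call an $\s$-module \emph{elementary} if it is a finite direct sum of modules $\s$ and $\s/p^a$.

\begin{theorem}\label{thm-sharp}
For any $R$ as above and any integer $h\ge1$, the following are equivalent:
\begin{enumerate}
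\item[(a)] $h<(p-1)c(R)$;
\item[(b)] every generalized Kisin module of height $h$ over $\s$ is elementary.
\end{enumerate}
When $h=1$, they are also equivalent to:
\begin{enumerate}
\item[(c)] $\dim_k\rH^1_\dR(X_k/k)=\dim_{\F_p}\rH^1_\et(X_{\bar\eta},\F_p)$ for every smooth projective surface $X$ over $R$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item One would like the analogue of (c) in every degree $h$. We do not prove it. For $h\ge2$, our counterexamples beyond the threshold are modules, and we have not realized them by schemes over an arbitrary $R$.
\item Regularity is not essential in Theorem \ref{thm-main}. We prove it for a larger class of prisms (Theorem \ref{thm-general}), which includes singular toric bases (Example \ref{ex-toric}).
\end{enumerate}
\end{remark}

We now describe the method. In dimension one the only obstruction is $u$-torsion in prismatic cohomology. It was bounded by Min \cite{Min}, Li--Liu \cite{LL2} and Gabber--Li \cite{GL}. The last two papers use the Nygaard filtration to show that its annihilator $J$ satisfies $E^hJ\subset\varphi(J)\s$, and we borrow this use of the Nygaard filtration. In higher dimension, torsion-freeness is far from freeness and does not give base change. We therefore pass to the dual complex, and replace the annihilator of a module by the set of scalars whose action factors through a free module. The Nygaard filtration propagates such scalars along Frobenius pullbacks. A Frobenius splitting, used as in the theory of test ideals, then shows that $1$ is such a scalar. It follows that in low degrees the prismatic complex is induced from a complex of $\Z_p$-modules (Theorem \ref{thm-split}).

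Section \ref{sec-prelim} concerns thresholds and the Nygaard filtration. Section \ref{sec-kisin} proves the structure theorems for modules and for prismatic cohomology. In \S\ref{sec-crys} we combine them with the filtered comparison of \cite{LL1} to obtain Theorem \ref{thm-main}. Theorem \ref{thm-sharp} is proved in \S\ref{sec-sharp}.

\section{Preliminaries}\label{sec-prelim}

By a \emph{transversal prism} $(A,E)$ we mean a prism $(A,(E))$ in which $p,E$ is a regular sequence. The rings $A$ and $A/E^j$ are then $p$-torsion free. A subscript $n$ on a ring or a complex denotes derived reduction modulo $p^n$.

\subsection{The threshold of a prism}
In this subsection $(A,E)$ is transversal and $A$ is noetherian and local.

\begin{definition}
An element $f\in A_1$ is \emph{$s$-split} if there is an additive map $\sigma\colon A_1\to A_1$ with $\sigma(x^{p^s}y)=x\sigma(y)$ for all $x,y$, and $\sigma(f)=1$. Let $c(A,E)$ be the supremum of the numbers $a/p^s$, with integers $a,s\ge0$, such that $E^a$ is $s$-split.
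\end{definition}

The ring $\s_1$ is free over its subring of $p^s$-th powers, with basis the monomials with all exponents $<p^s$. So $f\in\s_1$ is $s$-split exactly when $f\notin(u_1^{p^s},\dots,u_d^{p^s})$, and $c(\s,E)=c(R)$.

\begin{lemma}\label{lem-threshold}
We have $c(A,E)\le1$. If $0\le h<(p-1)c(A,E)$, then $A_1$ is reduced, and for every $N\ge0$ there is an $s$ such that $E^{N+h(p^s-1)/(p-1)}$ is $s$-split.
\end{lemma}

\begin{proof}
If $a\ge p^s$, then $\sigma(E^a)\in(E)$. This gives the first claim. Next choose $a/p^s>h/(p-1)$ and an $s$-splitting $\sigma$ of $E^a$. Then $1\le a<p^s$, so $s\ge1$. A divisor of an $s$-split element is $s$-split, so $1$ has an $s$-splitting $\sigma_0$. The map $\rho(y)=\sigma_0(y^{p^{s-1}})$ is a $1$-splitting of $1$, and hence $A_1$ is reduced. The map $\sigma\circ\rho^l$ shows that $E^{ap^l}$ is $(s+l)$-split. Finally, $ap^l\ge N+hp^{s+l}/(p-1)$ for large $l$.
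\end{proof}

\begin{example}\label{ex-toric}
Let $P$ be a fine, saturated, sharp monoid and $0\ne m_0\in P$. Put $A=W[\![P]\!]$, $\varphi([m])=[pm]$ and $E=p-[m_0]$. Then $A/E$ is log regular, hence a normal domain \cite{Kato2}. Let $v_j\colon P^{\rm gp}\to\Z$ be the primitive linear forms defining the facets of $P$, and let $e=\max_jv_j(m_0)$. If $ae<p^s$ and $m\in P^{\rm gp}$, then $am_0+p^sm\in P$ forces $m\in P$. Therefore
\[
\sum_{m\in P} b_m[m]\longmapsto\sum_{m\in P}b_{am_0+p^sm}^{1/p^s}[m]
\]
is an $s$-splitting of $[m_0]^a$ in $k[\![P]\!]$. So $c(A,E)\ge1/e$.
\end{example}

\subsection{The Nygaard filtration}
Let $(A,E)$ be any transversal prism and $X$ a smooth proper formal scheme over $A/E$. Put
\[
\cC=\RG_\Prism(X/A),\qquad \cN^j=\RG(X_{\rm qSyn},\Fil^j_{\rm N}\Prism^{(1)}_{-/A}),
\]
and let $F\colon\varphi^*\cC\to\cC$ be the linearized Frobenius. By \cite[Theorem 1.8]{BS}, $\cC$ is perfect, has Tor-amplitude in $[0,\infty)$, and commutes with base change of the prism. The next lemma is a slightly more precise form of \cite[Lemma 7.8(3)]{LL1}.

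\begin{lemma}\label{lem-nygaard}
The complex $\cN^j$ is perfect. There are $A$-linear maps
\[
\iota\colon\cN^j\to\varphi^*\cC,\qquad \kappa\colon\varphi^*\cC\to\cN^j,\qquad F_j\colon\cN^j\to\cC
\]
with $\iota\kappa=E^j$, $\kappa\iota=E^j$ and $F_j\kappa=F$. The cone $\cQ^j$ of $F_j$ is a finite successive extension of perfect $A/E$-complexes of Tor-amplitude in $[j+1,\infty)$.
\end{lemma}

\begin{proof}
The maps $\iota$ and $\kappa$ come from the inclusions $E^j\Prism^{(1)}\subset\Fil^j_{\rm N}\Prism^{(1)}\subset\Prism^{(1)}$ of quasisyntomic sheaves, and $F_j$ is $F/E^j$. By \cite[Theorem 15.3]{BS}, Frobenius maps the Nygaard filtration to the $E$-adic filtration. On the $l$-th graded pieces it is $\RG(X,-)$ of the map $\tau^{\le l}\overline\Prism_{X/A}\to\overline\Prism_{X/A}$. By the Hodge--Tate comparison, the $m$-th cohomology sheaf of $\overline\Prism_{X/A}$ is $\Omega^m_{X/(A/E)}$. So the graded pieces are perfect over $A/E$, hence over $A$, and $\cN^j$ is perfect.

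Both filtrations are complete \cite[Lemma 7.8(1)]{LL1}, so $\cQ^l=0$ once $l$ is at least the relative dimension of $X$. Hence $\cQ^j$ is a finite successive extension of complexes $\RG(X,\tau^{>l}\overline\Prism_{X/A})$ with $l\ge j$. These are built from the complexes $\RG(X,\Omega^m)[-m]$ with $m\ge j+1$, which are as required.
\end{proof}

\section{Kisin modules and prismatic cohomology below the threshold}\label{sec-kisin}

Over any transversal prism, a module is \emph{elementary} if it is a finite direct sum of modules $A$ and $A/p^a$. Such a module is $E$-torsion free, and is Tor-independent of every $p$-torsion free $A$-algebra. In this section $A$ is noetherian and local.

\subsection{Modules of small height}
Following \cite[\S6.1]{LL1}, a \emph{generalized Kisin module of height $h$} is a finite $A$-module $M$ with linear maps $F\colon\varphi^*M\to M$ and $\psi\colon M\to\varphi^*M$ such that $F\psi=E^h$ and $\psi F=E^h$. We need a weaker notion.

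\begin{definition}
A finite $A$-module $M$ has \emph{weak height $h$} if there are linear maps
\[
\pi\colon M\to M',\qquad\alpha\colon\varphi^*M\to M',\qquad\beta\colon M'\to\varphi^*M
\]
such that $\pi$ is surjective, $\pi[1/E]$ is bijective, $\beta\alpha=E^h$ and $\alpha\beta=E^h$.
\end{definition}

\begin{lemma}\label{lem-free}
Let $h<(p-1)c(A,E)$. If $M$ has weak height $h$ and $pM=0$, then $M$ is free over $A_1$.
\end{lemma}

\begin{proof}
Write $(-)^{(s)}$ for pullback along the $s$-th power of the Frobenius of $A_1$, so that $\varphi^*M=M^{(1)}$. We have $M[1/E]\simeq M^{(1)}[1/E]$. Hence each Fitting ideal $\mathfrak f$ of $M[1/E]$ is generated by the $p$-th powers of its elements, and $\mathfrak f=\mathfrak f^2$. Thus $\mathfrak f$ is locally $0$ or $(1)$, and $M[1/E]$ is projective. Clearing denominators, we find $N$ such that $E^N\cdot\mathrm{id}_M$ factors through a finite free $A_1$-module.

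Suppose that multiplication by $E^b$ on $M^{(s)}$ factors as $M^{(s)}\xrightarrow{v}P\xrightarrow{w}M^{(s)}$ with $P$ finite free. The map $\pi^{(s)}$ is surjective with $E$-power torsion kernel, and $P$ is $E$-torsion free. So $v=v'\pi^{(s)}$ for some $v'\colon M'^{(s)}\to P$. By surjectivity of $\pi^{(s)}$ we get $\pi^{(s)}wv'=E^b$. Therefore
\[
(\beta^{(s)}\pi^{(s)}w)\circ(v'\alpha^{(s)})=E^{b+hp^s}\quad\text{on }M^{(s+1)}.
\]
By induction, multiplication by $f_s=E^{N+h(p^s-1)/(p-1)}$ on $M^{(s)}$ factors through a finite free module for every $s$.

By Lemma \ref{lem-threshold} we may choose $s$ and an $s$-splitting $\sigma$ of $f_s$. Let $q\colon P\to M$ be a surjection from a finite free $A_1$-module. By the factorization just found, there is $g\colon M^{(s)}\to P^{(s)}$ with $q^{(s)}g=f_s$. For any $A_1$-module $V$, the formula $\sigma_V(y\otimes v)=\sigma(y)v$ defines a natural additive map $V^{(s)}\to V$. The map $m\mapsto\sigma_P(g(1\otimes m))$ is $A_1$-linear, and
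\[
q\sigma_P(g(1\otimes m))=\sigma_M(f_s\otimes m)=m.
\]
So $q$ splits, and $M$ is free.
\end{proof}

Write $\gr^aM=p^aM/p^{a+1}M$. The following lemma is standard.

\begin{lemma}\label{lem-gr}
A finite $A$-module $M$ with all $\gr^aM$ free over $A_1$ is elementary.
\end{lemma}

\begin{proof}
The kernels $K_a$ of the split surjections $p^a\colon\gr^0M\to\gr^aM$ form an increasing flag of direct summands. Choose a basis of $\gr^0M$ adapted to this flag. If $x\in M$ lifts a basis vector in $K_a\smallsetminus K_{a-1}$, then $p^ax=p^{a+1}y$ for some $y$. So $x-py$ is a lift killed by $p^a$. Lift the remaining basis vectors arbitrarily. We obtain a map from an elementary module to $M$ which is bijective on each $\gr^a$. It is surjective by Nakayama's lemma, and injective because its source is $p$-adically separated.
\end{proof}

\begin{proposition}\label{prop-elementary}
If $h<(p-1)c(A,E)$, every module $M$ of weak height $h$ is elementary.
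\end{proposition}

\begin{proof}
We prove that $\gr^aM$ is free by induction on $a$. By the induction hypothesis and Lemma \ref{lem-gr}, $M/p^aM$ is elementary, and so is Tor-independent of $\varphi\colon A\to A$. Hence $\varphi^*(p^aM)=p^a\varphi^*M$, which gives $\varphi^*\gr^aM=\gr^a\varphi^*M$. The functor $\gr^a$ preserves surjections and commutes with inverting $E$. Applying it to $\pi,\alpha,\beta$ shows that $\gr^aM$ has weak height $h$. It is free by Lemma \ref{lem-free}. We conclude by Lemma \ref{lem-gr}.
\end{proof}

\subsection{Structure of prismatic cohomology}

\begin{theorem}\label{thm-split}
Let $X$ be a smooth proper formal scheme over $A/E$ and let $0\le i<(p-1)c(A,E)$. Then
\[
\cC=\RG_\Prism(X/A)\simeq(L\otimes_{\Z_p}A)\oplus\cC',
\]
where $L$ is a perfect complex over $\Z_p$ and $\cC'$ is a bounded complex of finite free $A$-modules in degrees $\ge i+1$. Consequently, for $j\le i$, $n\ge1$ and every $p$-torsion free $A$-algebra $A'$,
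\begin{equation}\label{eq-bc}
\rH^j(\cC_n\otimes^{\mathbb L}_AA')=\rH^j(\cC_n)\otimes_AA'\simeq\rH^j(L_n)\otimes_{\Z_p}A'.
\end{equation}
\end{theorem}

\begin{proof}
Write $(-)^\vee=\mathrm R\Hom_A(-,A)$ and $M_j=\rH^{-j}(\cC^\vee)$. The complex $\cC^\vee$ lies in $D^{\le0}$. Suppose that $M_l$ is elementary for all $l<j$. Each such $M_l$ has projective dimension at most $1$, so the boundary map $M_l[l]\to(\tau^{\le-l-1}\cC^\vee)[1]$ vanishes. Thus
\begin{equation}\label{eq-dual}
\cC^\vee\simeq\bigoplus_{0\le l<j}M_l[l]\ \oplus\ \tau^{\le-j}\cC^\vee.
\end{equation}
Since these $M_l$ are Tor-independent of $\varphi$, it follows that $\rH^{-j}(\varphi^*\cC^\vee)=\varphi^*M_j$.

We claim that $M_j$ has weak height $j$. Put $M'=\rH^{-j}((\cN^j)^\vee)$. The duals of the maps $F_j,\iota,\kappa$ of Lemma \ref{lem-nygaard} induce $\pi,\alpha,\beta$ with $\beta\alpha=E^j$ and $\alpha\beta=E^j$. As $(A/E)^\vee=A/E[-1]$, the same lemma shows that $(\cQ^j)^\vee$ lies in $D^{\le-j}$ and vanishes after inverting $E$. The exact sequence
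\[
\rH^{-j}((\cQ^j)^\vee)\to M_j\xrightarrow{\pi}M'\to\rH^{-j+1}((\cQ^j)^\vee)=0
\]
proves the claim.

By Proposition \ref{prop-elementary} and induction, $M_j$ is elementary for all $j\le i$. So \eqref{eq-dual} holds for $j=i+1$, and dualizing gives the decomposition. For \eqref{eq-bc}, note that $A'$ is flat over $\Z_p$ and that $\cC'\otimes_AA'/p^n$ sits in degrees $\ge i+1$.
\end{proof}

\section{Torsion crystalline cohomology and \'etale cohomology}\label{sec-crys}

Throughout this section $0\le i\le p-2$. Once Theorem \ref{thm-split} is available, the arguments are adaptations of those in \cite[\S\S6--7]{LL1}.

\subsection{Breuil modules}
Let $(A,E)$ be any transversal prism and $\cA$ the $p$-completed PD envelope of $A\to A/E$. The ring $\cA$ is $p$-torsion free, $c_1=\varphi(E)/p$ is a unit in it, and $\cA/\Fil^j\cA=A/E^j$ for $j\le p$. Put $\varphi_i=p^{-i}\varphi$ on $\Fil^i\cA$. Since $p^m/m!\in p^{p-1}\Z_p$ for $m\ge p$, we have $\varphi_i(\Fil^p\cA)\subset p\cA$.

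By a \emph{torsion Kisin module of height $i$} we mean an elementary $p$-power torsion module $M$ with linear maps $F\colon\varphi^*M\to M$ and $\psi\colon M\to\varphi^*M$ whose composites are both $E^i$. These maps are then injective. Define $\uM(M)=\cA\otimes_A\varphi^*M$ and
\[
\Fil^i\uM(M)=(1\otimes F)^{-1}(\Fil^i\cA\otimes_AM),\qquad\varphi_i=(\varphi_i\otimes1)\circ(1\otimes F).
\]
Here $\Fil^i\cA\otimes_AM$ is a submodule of $\cA\otimes_AM$ because $A/E^i$ is $p$-torsion free. We call such triples \emph{Breuil modules}. Over $\cO_K$ they are the torsion Breuil modules of \cite[\S6.3]{LL1}. As noted there, the connection plays no role in deciding whether crystalline cohomology is a Breuil module.

An element $x\in\varphi^*M$ satisfies $F(x)\in E^iM$ if and only if $x\in\psi(M)$. Also $\Fil^i\cA=E^iA+\Fil^p\cA$. Hence, with $\cM=\uM(M)$,
\begin{equation}\label{eq-fil}
\Fil^i\cM=\psi(M)+\Fil^i\cA\cdot\cM=\psi(M)+\Fil^p\cA\cdot\cM,\qquad\cM/\Fil^i\cM=\varphi^*M/\psi(M).
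\end{equation}
By the snake lemma, $\uM$ and $\Fil^i\uM$ therefore preserve short exact sequences of torsion Kisin modules. The map $\varphi_i$ is determined by
\begin{equation}\label{eq-phi}
\varphi_i(\psi(m))=c_1^i\otimes m,\qquad\varphi_i(ax)=\varphi_i(a)\otimes F(x)
\end{equation}
for $m\in M$, $a\in\Fil^i\cA$ and $x\in\varphi^*M$. In particular its image generates $\cM$.

\begin{proposition}\label{prop-breuil}
In the situation of Theorem \ref{thm-split}, let $(A,E)\to(A',E)$ be a map of transversal prisms, and let $X'$ be the base change of $X$. Then $M=\rH^i(\cC_n)\otimes_AA'$ is a torsion Kisin module of height $i$, and there is a natural isomorphism
\[
(\uM(M),\Fil^i\uM(M),\varphi_i)\cong\bigl(\rH^i_\cris(X'_n/\cA'_n),\ \rH^i_\cris(X'_n/\cA'_n,\cI^{[i]}),\ \varphi_i\bigr).
\]
\end{proposition}

\begin{proof}
We drop the primes, so that $\cC,\cN^i,\cQ^i$ now refer to $X'/A'$. By \eqref{eq-bc}, $M=\rH^i(\cC_n)$ is elementary and $\rH^i(\varphi^*\cC_n)=\varphi^*M$. Since $A/E$ is $p$-torsion free, $\cQ^i_n$ lies in $D^{\ge i+1}$. So $F_i\colon\rH^i(\cN^i_n)\to M$ is bijective, and $\psi=\iota F_i^{-1}$ makes $M$ a torsion Kisin module.

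By \cite[Theorems 1.5, 1.8 and 4.1]{LL1} there is a Frobenius equivariant isomorphism $\varphi^*\cC\otimes^{\mathbb L}_A\cA\cong\RG_\cris(X/\cA)$. The resulting map from $\varphi^*\cC$ carries the Nygaard filtration to the PD filtration, and it identifies the cone of $\iota$ with $\RG_\cris(X/\cA,\cO/\cI^{[i]})$ for $i\le p$. By \eqref{eq-bc}, we get $\cM:=\rH^i_\cris(X_n/\cA_n)=\uM(M)$.

Let $B^j$ be the $j$-th cohomology modulo $p^n$ of this common cone. As $\psi$ is injective, the boundary map $B^{i-1}\to\rH^i(\cN^i_n)$ is zero. The crystalline boundary map factors through it, so it is zero too. Thus $\rH^i_\cris(X_n/\cA_n,\cI^{[i]})$ maps isomorphically onto $\ker(\cM\to B^i)$. This kernel contains $\Fil^i\cA\cdot\cM$, and its preimage in $\varphi^*M$ is $\psi(M)$. Since $\varphi^*M$ surjects onto $\cM/\Fil^i\cA\cdot\cM$, the kernel equals $\Fil^i\uM(M)$ by \eqref{eq-fil}.

The crystalline $\varphi_i$ is defined by dividing $\varphi$ by $p^i$ on a basis of the quasisyntomic site, where the crystalline sheaf is discrete and $p$-torsion free \cite[\S4.4]{LL1}. On that basis, $\varphi(z)=\varphi(E)^i\otimes F_i(z)$ for $z\in\Fil^i_{\rm N}\Prism^{(1)}$, and $\varphi(az)=\varphi(a)\otimes F(z)$ for $a\in\Fil^i\cA$ and $z\in\Prism^{(1)}$. Dividing by $p^i$ and passing to cohomology modulo $p^n$ shows that the crystalline $\varphi_i$ satisfies \eqref{eq-phi}.
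\end{proof}

\subsection{Galois representations}\label{subsec-galois}
Let $R$ be any complete noetherian local domain of mixed characteristic $(0,p)$. Let $R^+$ be its absolute integral closure and $G_R=\mathrm{Aut}(R^+/R)$. The $p$-completion $\Rb$ of $R^+$ is a $p$-torsion free perfectoid ring. Put $A_{\inf}=W(\Rb^\flat)$ and let $A_\cris$ be the $p$-completed PD envelope of $\theta\colon A_{\inf}\to\Rb$. Choose $\varpi=(p,p^{1/p},\dots)$ and $\epsilon=(1,\zeta_p,\dots)$ in $\Rb^\flat$, and set
\[
\mu=[\epsilon]-1,\qquad\nu=\varphi^{-1}(\mu),\qquad\xi=\mu/\nu.
\]
Then $(A_{\inf},\xi)$ is a transversal prism. On a $p$-power torsion module, inverting any one of $\xi$, $\nu$, $[\varpi]$ has the same effect.

\begin{lemma}\label{lem-tilt}\leavevmode
\begin{enumerate}
\item The spectrum of $\Rb^\flat[1/\varpi]$ is connected, and all its finite \'etale covers split.
\item No nonzero element of $\Rb^\flat[1/\varpi]/\Rb^\flat$ is killed by $\varpi^{1/p^s}$ for all $s$.
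\end{enumerate}
\end{lemma}

\begin{proof}
(1) The normal domain $R^+[1/p]$ has these properties, and $R^+$ is henselian along $p$. The categories of finite \'etale algebras over $R^+[1/p]$, $\Rb[1/p]$ and $\Rb^\flat[1/\varpi]$ are equivalent by \cite[\S5.4]{GR} and \cite[Theorem 3.6.21]{KL}.

(2) Multiplying by $\varpi$, it suffices to show that an element of $\Rb^\flat/\varpi=R^+/p$ killed by all $p^{1/p^s}$ is zero. Lift it to $y\in R'$, where $R'$ is a finite normal extension of $R$. Then $y^{p^s}\in p^{p^s-1}R'$ for all $s$. The height one valuations of $R'$ show that $y\in pR'$.
\end{proof}

Let $M$ be a torsion Kisin module of height $i$ over $(A_{\inf},\xi)$. Put $\varphi_M(m)=F(1\otimes m)$ and $T(M)=M[1/\xi]^{\varphi_M=1}$. Then
\begin{equation}\label{eq-lang}
\varphi_M-1\text{ is surjective on }M[1/\xi],\qquad T(M)\otimes_{\Z_p}A_{\inf}[1/\xi]=M[1/\xi].
\end{equation}
Indeed, if $pM=0$, then $\varphi_M-1$ is a finite \'etale surjection of the associated vector group, and we apply Lemma \ref{lem-tilt}(1) and \cite[Proposition 4.1.1]{Katz}. The general case follows by induction, as $pM$ and $M/pM$ are again torsion Kisin modules.

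\begin{proposition}\label{prop-galois}
There is a canonical isomorphism $T(M)(i)\cong(\Fil^i\uM(M))^{\varphi_i=1}$.
\end{proposition}

\begin{proof}
Define $\Phi\colon\psi(M)\to\varphi^*M$ by $\Phi(\psi(m))=1\otimes m$. Consider the two complexes, in degrees $0$ and $1$,
\[
K(M)=[\psi(M)\xrightarrow{\Phi-1}\varphi^*M],\qquad K'(M)=[\Fil^i\uM(M)\xrightarrow{\varphi_i-1}\uM(M)].
\]

We first compute $\rH^0(K(M))$. The equation $1\otimes m=\psi(m)$ is equivalent to $\varphi_M(m)=\xi^im$. As $\varphi(\nu)=\xi\nu$, its solutions in $M[1/\xi]$ form the group $\nu^iT(M)$. The map $m\mapsto1\otimes m$ is a $\varphi$-linear bijection $M\to\varphi^*M$. So a solution which lies in $[\varpi^{-r}]M$ also lies in $[\varpi^{-r/p}]M$. Iterating, its class in $M[1/\xi]/M$ is killed by every $[\varpi^{1/p^s}]$. This quotient is a finite successive extension of copies of $\Rb^\flat[1/\varpi]/\Rb^\flat$, so the class is zero by Lemma \ref{lem-tilt}(2). Thus $y\mapsto1\otimes\nu^iy$ identifies $T(M)$ with $\rH^0(K(M))$.

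Put $w=(\log[\epsilon]/\mu)^i$. This is a unit of $A_\cris$: it is $1$ if $i=0$, and otherwise $p$ is odd and we refer to \cite[\S5.2]{Fo}. It satisfies $\varphi(w)(\varphi(\xi)/p)^i=w$. By \eqref{eq-phi}, multiplication by $w$ is a map of complexes $K(M)\to K'(M)$. We claim that it is a quasi-isomorphism. Both sides are exact in $M$, so we may assume $pM=0$. For $s\ge p$ and $x\in\varphi^*M$ we have
\[
\Phi(\xi^sx)=\xi^{p(s-i)}\otimes F(x),\qquad p(s-i)>s,
\]
because $i\le p-2$. So $\Phi-1$ is bijective on $\xi^p\varphi^*M$. Likewise $\varphi_i-1=-1$ on $\Fil^pA_\cris\cdot\uM(M)$. Our map respects these acyclic subcomplexes. By \eqref{eq-fil}, both quotient complexes have terms $\psi(M)/\xi^p\varphi^*M$ and $\varphi^*M/\xi^p\varphi^*M$, and the induced map is multiplication by a unit of $A_{\inf}/\xi^p$. This proves the claim.

The required isomorphism sends $y\otimes\epsilon^{\otimes i}$ to $w\cdot(1\otimes\nu^iy)$. If $\epsilon$ is replaced by $\epsilon^a$ with $a\in\Z_p^\times$, then $\nu$ is multiplied by a unit $v$ of $A_{\inf}$, and $w$ by $a^i\varphi(v)^{-i}$. So the isomorphism is independent of $\epsilon$.
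\end{proof}

\subsection{The comparison theorem}
Let $(A,E)$ be a transversal prism with $c(A,E)>0$. Assume that $A$ is complete noetherian local with perfect residue field, and that $R=A/E$ is a domain. Write $S=\cA$.

The map $\varphi\colon A\to A$ is finite. It is injective because $A_1$ is reduced. So $A_\infty=\varinjlim_\varphi A$ is an integral extension of $A$, and $A\to R^+$ extends to $A_\infty$. The $p$-completion of $A_\infty$ is the ring of Witt vectors of a perfect ring, so its map to $\Rb$ lifts to a $\delta$-map to $A_{\inf}$. We obtain a map of prisms $(A,(E))\to(A_{\inf},(\xi))$, which we fix.

Let $X$ be smooth and proper over $R$, and let $i<(p-1)c(A,E)$. Put $\mathfrak M=\rH^i(\cC_n)$ and $\cM=\rH^i_\cris(X_n/S_n)$. Proposition \ref{prop-breuil}, applied to $A$ and to $A_{\inf}$, gives
\[
A_\cris\otimes_S\cM=\uM(A_{\inf}\otimes_A\mathfrak M)=\rH^i_\cris(X_{\Rb,n}/A_{\cris,n}).
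\]
By \eqref{eq-fil}, the submodule $\Fil^i$ here is generated by $\Fil^i\cM$ and $\Fil^iA_\cris\otimes\cM$. The group $G_R$ acts on the right hand side by functoriality. (Over $\cO_K$ this is the action defined by the connection \cite[\S5.3]{LL1}.) We set
\[
T_S(\cM)=\bigl(\Fil^i(A_\cris\otimes_S\cM)\bigr)^{\varphi_i=1}.
\]

\begin{theorem}\label{thm-general}
In this situation, let $\Lambda$ be the $i$-th \'etale cohomology of the adic generic fibre of $X_{\Rb}$ with coefficients in $\Z/p^n$.
\begin{enumerate}
\item We have $\mathfrak M\simeq\Lambda\otimes A$ and $\rH^i_\dR(X_n/R_n)\simeq\Lambda\otimes R$.
\item We have $\cM\cong\uM(\mathfrak M)$ as Breuil modules, and $T_S(\cM)\cong\Lambda(i)$ as $G_R$-modules.
\item Let $R\to\cO_\C$ be a point, extended to $\Rb$, and let $k'$ be the residue field of $\cO_\C$. Then pullback gives $\Lambda\cong\rH^i_\et(X_{\bar\eta},\Z/p^n)$, and $\rH^i_\cris(X_{k'}/W_n(k'))\simeq\Lambda\otimes W(k')$.
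\end{enumerate}
\end{theorem}

\begin{proof}
By the \'etale comparison \cite[Theorem 1.8(4)]{BS}, $\Lambda$ is the $i$-th cohomology of the fibre of $\varphi-1$ on $\cC_n\otimes^{\mathbb L}_AA_{\inf}[1/\xi]$. Using \eqref{eq-bc} and \eqref{eq-lang} in degrees $i-1$ and $i$, we find $\Lambda=T(A_{\inf}\otimes_A\mathfrak M)$, compatibly with $G_R$. Now (2) follows from Propositions \ref{prop-breuil} and \ref{prop-galois}. The isomorphisms there are canonical, hence equivariant.

By \eqref{eq-lang} and \eqref{eq-bc}, the finite groups $\Lambda$ and $\rH^i(L_n)$ become isomorphic after the faithfully flat base change $\Z_p\to A_{\inf}[1/\xi]$, so they are isomorphic. The de Rham comparison \cite[Corollary 15.4]{BS} identifies $\RG_\dR(X/R)$ with $\varphi^*\cC\otimes^{\mathbb L}_AR$. So (1) follows from \eqref{eq-bc}.

For (3), consider the maps of prisms $A\to A_{\inf}\to W(\cO_\C^\flat)\to W(k')$. The argument of the first paragraph, applied over $\cO_\C$, gives
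\[
\rH^i_\et(X_{\bar\eta},\Z/p^n)=(\mathfrak M\otimes_AW(\C^\flat))^{\varphi=1}=(\Lambda\otimes W(\C^\flat))^{\varphi=1}=\Lambda.
\]
The last assertion follows from \eqref{eq-bc} and the crystalline comparison \cite[Theorem 1.8(1)]{BS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} and Corollary \ref{cor-dvr}]
Every point $R\to\cO_\C$ extends to $R^+$, hence to $\Rb$. Apply Theorem \ref{thm-general} to $A=\s$. The statement about $X_k$ follows from \eqref{eq-bc} and the map of prisms $\s\to W$, $u_j\mapsto0$. This proves Theorem \ref{thm-main}.

For the corollary, Theorem \ref{thm-general}(3) shows that the $i$-th crystalline cohomology of the special fibre of $Y$ and the $i$-th \'etale cohomology of its geometric generic fibre, both modulo $p^n$, have the same length. By \cite[Lemma 7.6]{LL1}, the mod $p^n$ Breuil--Kisin cohomology of $Y$ then has no $u$-torsion in degrees $i$ and $i+1$. For $i\le p-2$, this implies the conclusion of Theorem \ref{thm-LL} by \cite[Theorem 1.9]{LL1}.
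\end{proof}

\section{Sharpness of the threshold}\label{sec-sharp}

We return to a regular ring $R=\s/(E)$. Let $\m$ be the maximal ideal of $\s_1$, and write $E$ also for $\bar E$. For an ideal $\mathfrak a\subset\s_1$ and $q=p^s$, let $\mathfrak a^{[q]}$ be the ideal generated by the $q$-th powers of its elements. Since Frobenius is flat, $(\mathfrak a:f)^{[q]}=(\mathfrak a^{[q]}:f^q)$.

\subsection{Kisin modules from test ideals}
The ideal in the next lemma is the test ideal of $E$ with exponent $h/(p-1)$, in the description of Blickle--Musta\c t\u a--Smith \cite{BlMS}. Its properties are well known. We include the short proof.

\begin{lemma}\label{lem-test}
If $h\ge(p-1)c(R)$, there is an ideal $0\ne J\subset\m$ with $E^hJ\subset J^{[p]}$.
\end{lemma}

\begin{proof}
Put $a_s=\lceil hp^s/(p-1)\rceil$, so that $a_{s+1}=a_s+hp^s\le pa_s$. Write $E^{a_s}=\sum_\gamma f_\gamma^{p^s}u^\gamma$, with $\gamma\in\{0,\dots,p^s-1\}^d$. The ideal $J_s=(f_\gamma)$ is nonzero, and is the smallest ideal with $E^{a_s}\in J_s^{[p^s]}$. From $E^{pa_s}\in J_{s+1}^{[p^{s+1}]}$ we get $E^{a_s}\in J_{s+1}^{[p^s]}$. So the $J_s$ increase, and stabilize at an ideal $J$. For large $s$ we have $E^{a_s}E^{hp^s}\in J^{[p^{s+1}]}$, that is, $E^{a_s}\in(J^{[p]}:E^h)^{[p^s]}$. Hence $J\subset(J^{[p]}:E^h)$.

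It remains to see that $E^{a_s}\in\m^{[p^s]}$. Otherwise
\[
(\m^{[p^{s+l}]}:E^{a_sp^l})=(\m^{[p^s]}:E^{a_s})^{[p^l]}\subset\m^{[p^l]},
\]
and this ideal does not contain $E$ for large $l$. By \eqref{eq-fpt} we would get $c(R)\ge(a_sp^l+1)/p^{s+l}>h/(p-1)$, a contradiction.
\end{proof}

\subsection{Finite flat group schemes}
A \emph{Breuil window} is a finite free $\s$-module $Q$ with a linear map $\psi\colon Q\to\varphi^*Q$ whose cokernel is killed by $E$. By a theorem of Lau (\cite[Theorem 1.1]{La1}, and \cite{La2} for $p=2$), Breuil windows are equivalent to $p$-divisible groups over $R$. By its construction, this equivalence takes reduction modulo $(u_1,\dots,u_d)$ to passage to the special fibre, where it is classical Dieudonn\'e theory.

For particular two-dimensional rings, degenerate maps of finite flat group schemes occur in the example of Raynaud--Gabber and in those of Vasiu--Zink \cite[\S5.4]{VZ}, who also construct them through modules over $\s$.

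\begin{proposition}\label{prop-groups}
If $(p-1)c(R)\le1$, there is a homomorphism $f\colon G_1\to G_2$ of commutative finite flat $R$-group schemes killed by $p$, with $f\ne0$ and $f_k=0$.
\end{proposition}

\begin{proof}
Take $J$ as in Lemma \ref{lem-test} with $h=1$. Let $x=(x_1,\dots,x_m)$ be a row vector with entries in $(u_1,\dots,u_d)\s$ lifting generators of $J$. Put $D=\mathrm{diag}(x_1^{p-1},\dots,x_m^{p-1})$. Since $EJ\subset J^{[p]}$, there is a square matrix $B$ over $\s$ such that
\[
\varphi(x)\equiv xD,\qquad Ex\equiv\varphi(x)B\pmod p.
\]
On $Q=\s^{2m}$ define $F\colon\varphi^*Q\to Q$ and $\psi\colon Q\to\varphi^*Q$ by the block matrices
\[
F=\begin{pmatrix}D&E-DB\\1&-B\end{pmatrix},\qquad\psi=\begin{pmatrix}B&E-BD\\1&-D\end{pmatrix}.
\]
Then $F\psi=E=\psi F$. Let $Q_0=\s$, with $F=1$ and $\psi=E$. The congruences show that $g=(x,0)\colon Q\to Q_0$ satisfies $gF\equiv\varphi(g)$ and $\varphi(g)\psi\equiv Eg$ modulo $p$. Since $\varphi$ is flat, the submodule
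\[
Q'=\{(v,a)\in Q\oplus Q_0\ :\ g(v)\equiv a\bmod p\}
\]
inherits $F$ and $\psi$. It is free, being the direct sum of the graph of $g$ and $0\oplus pQ_0$. So $Q'$ is a Breuil window.

The projection $Q'\to Q_0$ is a morphism with image $(p,x_1,\dots,x_m)$. It is not divisible by $p$, but its reduction modulo $(u_1,\dots,u_d)$ is. So the corresponding map of $p$-divisible groups is not divisible by $p$, while its special fibre is. Its restriction to the $p$-torsion subgroups is the required $f$.
\end{proof}

\subsection{Smooth projective surfaces}
We use the Godeaux--Serre construction for finite flat group schemes, as in \cite{Ra} and \cite[\S2]{BMS}.

\begin{lemma}\label{lem-GS}
Let $H$ be a finite flat $R$-group scheme. There is an $H$-torsor $P\to X$ such that $X$ is a smooth projective surface over $R$ and $P$ is a relative complete intersection in a projective space.
\end{lemma}

\begin{proof}
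Let $N$ be the order of $H$ and $\mathbb P$ the space of lines in $\cO(H)^{N+2}$. Let $U\subset\mathbb P$ be the $H$-stable open subset where the $N+2$ components span $\cO(H)$. Its complement has codimension $3$ in each fibre. A point of $H$ fixing a point of $U$ acts on $\cO(H)$ by a scalar. It fixes $1$, so it is trivial. Thus $H$ acts freely on $U$, and $U/H$ is a smooth open subscheme of the projective $R$-scheme $\mathbb P/H$.

By Bertini's theorem (\cite{Po} if $k$ is finite), we can cut $(\mathbb P/H)_k$ by $\dim\mathbb P_k-2$ hypersurfaces to get a smooth surface contained in $(U/H)_k$. Lift their equations to $R$. The resulting closed subscheme $X$ lies in $U/H$ and is smooth over $R$, since it is proper and both properties hold along its special fibre. Let $P$ be its preimage in $\mathbb P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Proposition \ref{prop-elementary}, with $\pi=\mathrm{id}$, shows that (a) implies (b). If (a) fails, take $J$ as in Lemma \ref{lem-test} and put $M=\s_1/J$. Then $\varphi^*M=\s_1/J^{[p]}$. The projection $\varphi^*M\to M$ and the map $E^h\colon M\to\varphi^*M$ make $M$ a generalized Kisin module of height $h$. It is not elementary, as $0\ne J\subset\m$.

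Let $h=1$. Theorem \ref{thm-main}(1) shows that (a) implies (c). Suppose that (a) fails, and take $f$ as in Proposition \ref{prop-groups}. Form
\[
H=(G_1\times G_2)\rtimes\Z/p,
\]
where the generator acts by $(g_1,g_2)\mapsto(g_1,g_2+f(g_1))$. Let $p^r$ be the order of $H$, and take $P\to X$ as in Lemma \ref{lem-GS}.

Over the connected scheme $\operatorname{Spec}R[1/p]$, the map $f$ is a nonzero map of finite \'etale groups. So it is nonzero at $\bar\eta$, and $H(\C)$ is not abelian. The smooth complete intersection surface $P_\C$ is simply connected, so $\pi_1(X_\C)=H(\C)$. Hence
\[
\dim_{\F_p}\rH^1_\et(X_{\bar\eta},\F_p)=\dim_{\F_p}\Hom(H(\C),\F_p)<r.
\]

On the other hand, $H_k$ is commutative and killed by $p$. As $P_k$ is a complete intersection of positive dimension, $\rH^0(P_k,\cO)=k$. The torsor $P_k\to X_k$ therefore embeds the Cartier dual of $H_k$ in $\Pic_{X_k/k}[p]$, which thus has order at least $p^r$. By Oda's theorem \cite[Corollary 5.12]{Oda}, the covariant Dieudonn\'e module of $\Pic_{X_{\bar k}/\bar k}[p]$ embeds in $\rH^1_\dR(X_{\bar k}/\bar k)$. So $\dim_k\rH^1_\dR(X_k/k)\ge r$, and (c) fails.
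\end{proof}

\end{document}
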